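\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Transversal flats of intersecting convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}\textbf{Abstract}\end{center}
We disprove, in every dimension $d\ge4$, the conjecture of Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin on transversals to families with the colorful Helly property. For two colors we prove a substitute that is sharp up to a factor of two. If $rs\le d$ and every member of one family of convex sets in $\R^d$ meets every member of another, then boundedly many flats of codimension $r$ cross the first family, or boundedly many flats of codimension $s$ cross the second. For pairwise intersecting families the best codimension has order $\sqrt d$, where the conjecture predicts at least $d/2$.

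\section{Introduction}

In 1913 Eduard Helly discovered that \emph{finitely many convex sets in $\R^d$ have a common point whenever every $d+1$ of them do}. If the sets are only known to meet in pairs, no bounded number of points need pierce them, although one hyperplane meets them all. This paper is about the flats in between. All our families are finite and consist of nonempty convex sets.

\begin{definition}
A collection of flats \textbf{crosses} a family if every member of the family meets at least one of the flats.
\end{definition}

\begin{definition}
Families $\F_1,\dots,\F_k$ have the \textbf{colorful Helly property} if $K_1\cap\dots\cap K_k\ne\emptyset$ for all $K_1\in\F_1,\dots,K_k\in\F_k$. Two families with this property are \textbf{cross-intersecting}.
\end{definition}

Lov\'asz proved that among $d+1$ families in $\R^d$ with the colorful Helly property, one has a common point. In 2018 Leonardo Mart\'inez-Sandoval, Edgardo Rold\'an-Pensado and Natan Rubin studied what happens with fewer colors.

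\begin{theorem}\label{mrr}\cite{MRR}
If $d$ families in $\R^d$ have the colorful Helly property, then one of them is pierced by $f(d)$ points, or their union is crossed by $g(d)$ lines. If $\A$ and $\B$ are cross-intersecting families in $\R^d$, then $\A$ has a common point or $\B$ is crossed by $d$ hyperplanes.
\end{theorem}

At the end of their paper they proposed a general principle, which says that convex sets behave like flats in general position.

\begin{conjecture}\label{conj}\cite{MRR}
For every $d$ there is an $h$ such that, whenever $\F_1,\dots,\F_d$ in $\R^d$ have the colorful Helly property, there are integers $k_i\ge0$ with $k_1+\dots+k_d\le d$ for which each $\F_i$ is crossed by $h$ flats of dimension $k_i$.
\end{conjecture}

Taking all but two families to be $\{\R^d\}$ gives a statement about cross-intersecting families. If these two families are equal, it says that a pairwise intersecting family is crossed by boundedly many flats of dimension $\lfloor d/2\rfloor$.

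Most attention has gone to $d=3$, and to the weaker demand that one line meet a fixed fraction of the sets; see the survey of B\'ar\'any and Kalai \cite{BK}. B\'ar\'any \cite{Ba} treated cylinders. B\'ar\'any, Dillon, P\'alv\"olgyi and Varga \cite{BDPV} treated two families that each lie in parallel planes, and gave a partial extension to higher dimensions. In 2026 Rubin settled the case of a single family.

\begin{theorem}\cite{Ru}
There is an $\alpha>0$ such that for any $n$ pairwise intersecting convex sets in $\R^3$, some line meets at least $\alpha n$ of them.
\end{theorem}

By projection, a flat of codimension two does the same in $\R^d$. We know of no published result that reaches a larger codimension for arbitrary pairwise intersecting convex sets. Our first theorem shows that the conjectured codimension cannot be reached.

\begin{theorem}\label{counter}
Let $a\ge1$ and $b\ge2$ be integers and let $D=ab+2b-2$. For every $N$ there are cross-intersecting families of polytopes $A_1,\dots,A_N$ and $B_1,\dots,B_N$ in $\R^D$ such that no flat of codimension $2b-1$ meets more than $D^2$ of the $A_i$, and no flat of codimension $a+1$ meets more than $D^2$ of the $B_j$.
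\end{theorem}

\begin{corollary}\label{false}
Conjecture \ref{conj} is false for every $d\ge4$.
\end{corollary}

The examples also refute the version in which the flats only have to meet a fixed fraction of each family. Our main positive result shows that the relevant quantity is the \emph{product} of the two codimensions.

\begin{theorem}\label{main}
For every $d$ there is an $h(d)$ with the following property. Let $r,s$ be positive integers with $rs\le d$, and let $\A$ and $\B$ be cross-intersecting families in $\R^d$. Then $\A$ is crossed by $h(d)$ flats of codimension $r$, or $\B$ is crossed by $h(d)$ flats of codimension $s$.
\end{theorem}

The case $(r,s)=(d,1)$ is contained in Theorem \ref{mrr}. We will see that the conclusion fails whenever $rs\ge2d$. For a single family we obtain the following.

\begin{theorem}\label{pairwise}
Let $c(d)$ be the largest $c$ such that every pairwise intersecting family in $\R^d$ is crossed by a number of flats of codimension $c$ that is bounded in terms of $d$. Then
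$$\lfloor\sqrt d\rfloor\le c(d)\le\sqrt{8d}.$$
\end{theorem}

Part of our proof of Theorem \ref{main} resembles the approach of Hubard, Montejano, Mora and Suk \cite{HMMS} to the Erd\H{o}s-Szekeres theorem for convex bodies. They regard convex position as a transversal property, certified by an ordering in which all triples have the same orientation, and they find such an ordering with the theorems of Ramsey and of Erd\H{o}s and Szekeres. We use Ramsey-type arguments on the points where the members of two families meet. These points carry two orderings, and the comparison between the two decides which family has a transversal.

Section 2 contains the counterexample and Section 3 the proof of Theorem \ref{main}. In Section 4 we prove Theorem \ref{pairwise} and state some problems.

\section{A counterexample}

Translate several flats of dimension less than $c$ by generic vectors. Then a flat of codimension $c$ meets only boundedly many of them. We will build polytopes of large dimension that behave in the same way. They are thin perturbations of a cyclic polytope, and each of their points lies in a low-dimensional simplex spanned by the vertices of a nearby polytope of the same kind.

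We use two standard facts \cite{BCR}: a set defined by a first-order formula over the ordered field $\R$ is semialgebraic, and a semialgebraic map does not increase dimension. The $k$-flats of $\R^D$ form a semialgebraic set of dimension $(k+1)(D-k)\le D^2$. Vectors, matrices and tuples of matrices carry the Euclidean norm of their entries.

Fix $a,b$ and $N$; we may assume that $N$ is large. Write $\R^D=\R^{2b-2}\times\R^{a\times b}$, where the second factor consists of the $a\times b$ matrices. For $1\le j\le N$ let
$$\gamma_j=(j,j^2,\dots,j^{2b-2}),\qquad \tau_j=(1,j,\dots,j^{b-1})^T,\qquad H_j=\tau_j\tau_j^T.$$
Any $2b-1$ of the $\gamma_j$ are affinely independent, and any $b$ of the $\tau_j$ are linearly independent. For a probability vector $\lambda\in\R^N$ put
$$\gamma(\lambda)=\sum_j\lambda_j\gamma_j,\qquad H(\lambda)=\sum_j\lambda_jH_j.$$
The matrix $H(\lambda)$ is positive semidefinite and is determined by $\gamma(\lambda)$.

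\begin{definition}
A probability vector is \textbf{sparse} if it has at most $2b-1$ nonzero entries.
\end{definition}

A sparse $\lambda$ is determined by its support together with $\gamma(\lambda)$.

\begin{lemma}\label{absorb}
There is an $L=L(N,b)$ with the following property. Let $\lambda$ be a probability vector and let $e_1,\dots,e_N\in\R^{a\times b}$ have norm at most $\varepsilon$. Then there are a sparse $\lambda'$, with support contained in that of $\lambda$, and a matrix $\xi\in\R^{a\times b}$ such that
$$\gamma(\lambda')=\gamma(\lambda),\qquad \sum_j\lambda_je_j=\xi H(\lambda')+\sum_j\lambda_j'e_j,\qquad \|\xi\|\le L\varepsilon.$$
\end{lemma}

\begin{proof}
Carath\'eodory's theorem gives a sparse $\lambda'$ with support contained in that of $\lambda$ and with $\gamma(\lambda')=\gamma(\lambda)$. Let $\sigma\ge0$ be the least eigenvalue of $H=H(\lambda)=H(\lambda')$. We claim that
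\begin{equation}\label{close}
\sum_j|\lambda_j-\lambda_j'|\le L\sigma.
\end{equation}
Let $w$ be a unit eigenvector for $\sigma$, so that
$$\sum_j\lambda_j\langle w,\tau_j\rangle^2=\sum_j\lambda_j'\langle w,\tau_j\rangle^2=\sigma.$$
Any $b$ of the $\tau_j$ form a basis. Hence there is a $c_0>0$, depending only on $N$ and $b$, such that $J=\{j:\langle w,\tau_j\rangle^2<c_0\}$ has fewer than $b$ elements. By the last display,
$$\sum_{j\notin J}|\lambda_j-\lambda_j'|\le2\sigma/c_0.$$
The first column of $H$ gives $\sum_j(\lambda_j-\lambda_j')\tau_j=0$. Since the $\tau_j$ with $j\in J$ are linearly independent, the sum of $|\lambda_j-\lambda_j'|$ over $J$ is at most a constant, depending on $N$ and $b$, times the sum over the complement of $J$. This proves \eqref{close}.

If $\sigma=0$, then $\lambda=\lambda'$ and we take $\xi=0$. Otherwise take
$$\xi=\Big(\sum_j(\lambda_j-\lambda_j')e_j\Big)H^{-1},$$
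whose norm is at most $L\sigma\varepsilon/\sigma$.
\end{proof}

The matrix $\xi$ will be treated as a small change of parameters. So we need parameters that are generic with a uniform margin.

\begin{lemma}\label{margin}
Let $Z\subset\R^m\times\R^t$ be semialgebraic, and suppose that each fiber $Z_y=\{z:(y,z)\in Z\}$ has empty interior. There is a $\beta>0$ such that, for every $y$, some point of the closed unit ball of $\R^t$ has distance greater than $\beta$ from every point of $Z_y$.
\end{lemma}

\begin{proof}
The set $Z$ is described by the signs of finitely many polynomials. Fix $y$, and let $P(z)$ be the product of those that do not vanish identically as functions of $z$. Near a point where $P\ne0$ all the signs are constant. As $Z_y$ has empty interior, $P$ vanishes on $Z_y$.

The polynomial $P$ is nonzero and its degree is bounded independently of $y$. Scale it so that the maximum of $|P|$ on the unit ball is $1$, attained at $z_0$. Norms on a finite-dimensional space are equivalent, so $\|\nabla P\|\le G$ on the ball of radius $2$, for some $G\ge1$ independent of $y$. Thus $P$ has no zero within distance $\beta=1/(2G)$ of $z_0$.
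\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We will choose numbers $\varepsilon,\eta>0$ and three $N$-tuples $g,o,v$ of matrices in $\R^{a\times b}$. Define
$$p_{ij}=(\gamma_j,\ g_iH_j+\varepsilon o_j+\eta v_i),$$
$$A_i=\conv\{p_{ij}:1\le j\le N\},\qquad B_j=\conv\{p_{ij}:1\le i\le N\}.$$
Then $p_{ij}\in A_i\cap B_j$. Put $M=D^2+1$.

\medskip
\noindent\emph{Choice of $\varepsilon$.} For $\varepsilon,\eta>0$ and any $o$, let $Z_{\varepsilon,\eta,o}$ be the set of pairs $(g,v)$ for which there are a flat $F$ of codimension $2b-1$, a set $I$ of $M$ indices, and sparse vectors $\lambda^i$ such that
\begin{equation}\label{point}
x_i=\Big(\gamma(\lambda^i),\ g_iH(\lambda^i)+\varepsilon\sum_j\lambda^i_jo_j+\eta v_i\Big)\in F\qquad\text{for all }i\in I.
\end{equation}
These sets are the fibers of one semialgebraic set.

To bound their dimension, fix $I$ and the supports of the $\lambda^i$, for which there are finitely many choices. The first component of $x_i$ determines $\lambda^i$. Given $g_i$, the second component then determines $v_i$, because $\eta>0$. So $(g,v)$ is a semialgebraic function of $F$, the points $x_i\in F$, the tuple $g$, and the $v_i$ with $i\notin I$. Since $\dim F=ab-1$,
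\begin{equation}\label{count}
\dim Z_{\varepsilon,\eta,o}\le D^2+M(ab-1)+(2N-M)ab<2Nab.
\end{equation}
Lemma \ref{margin} gives a $\beta>0$ that does not depend on $\varepsilon$, $\eta$ or $o$. Fix $\varepsilon>0$ with $L\varepsilon\sqrt N\le\beta$.

\medskip
\noindent\emph{Choice of $o$ and $\eta$.} Consider the $a$-dimensional flats
$$E_j=\{(\gamma_j,\ w\tau_j^T+\varepsilon o_j):w\in\R^a\}.$$
Suppose that a flat $F$ of codimension $a+1$ meets $M$ of them. Since $M\ge2b-1$, it projects onto $\R^{2b-2}$, and the fibers of this projection have dimension $ab-a-1$. Given $F$, each of the $M$ corresponding matrices $o_j$ is therefore confined to a flat of dimension at most $ab-1$. The tuples $o$ for which this happens form a set of dimension at most
$$D^2+M(ab-1)+(N-M)ab<Nab.$$
Fix $o$ in the unit ball and outside this set.

The compact set $C_j=\{(\gamma_j,\ XH_j+\varepsilon o_j):X\in\R^{a\times b},\ \|X\|\le1\}$ lies in $E_j$. The flats of a given dimension that meet a closed ball form a compact space. Hence we can fix $\eta>0$ so small that no flat of codimension $a+1$ meets the closed $\eta$-neighborhoods of $M$ of the $C_j$.

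\medskip
\noindent\emph{Choice of $g$ and $v$.} Take $(g,v)$ in the unit ball, at distance greater than $\beta$ from every point of $Z_{\varepsilon,\eta,o}$. Each $B_j$ lies in the closed $\eta$-neighborhood of $C_j$, which proves the statement about the $B_j$.

Suppose that a flat $F$ of codimension $2b-1$ meets $A_i$ for all $i$ in a set $I$ of size $M$. A point of $F\cap A_i$ has the form \eqref{point}, except that its probability vector need not be sparse. By Lemma \ref{absorb} with $e_j=\varepsilon o_j$, the same point has the form \eqref{point} with a sparse vector and with $g_i+\xi_i$ in place of $g_i$, where $\|\xi_i\|\le L\varepsilon$. Put $\xi_i=0$ for $i\notin I$. Then $(g+\xi,v)\in Z_{\varepsilon,\eta,o}$ and $\|\xi\|\le\beta$, a contradiction.
\end{proof}

\noindent\emph{Remark 1:} The preimage of a flat under a linear surjection $\R^D\to\R^d$ is a flat of the same codimension. So the examples can be projected to $\R^d$ for any $d\le D$, and they keep the stated properties.

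\begin{proof}[Proof of Corollary \ref{false}]
Take $b=2$ and $a=\lceil d/2\rceil-1$, so that $a\ge1$ and $D=2a+2\ge d$. Given $h$, take $N>hD^2$. Let $\F_1$ and $\F_2$ be the projections to $\R^d$ of the two families of Theorem \ref{counter}, and let every other $\F_i$ be $\{\R^d\}$. If $\F_i$ is crossed by $h$ flats of dimension $k_i$, then $k_1\ge d-2$ and $k_2\ge d-a$. Thus $k_1+k_2\ge d+\lfloor d/2\rfloor-1>d$.
\end{proof}

\begin{corollary}\label{sharp}
If $r,s\le d$ and $rs\ge2d$, then the conclusion of Theorem \ref{main} fails for every choice of $h(d)$.
\end{corollary}

\begin{proof}
We may assume $r\ge s$, and the hypotheses give $s\ge2$. If $r=2$, then $d=2$, and horizontal and vertical lines are a counterexample. If $r\ge3$, take $b=\lceil r/2\rceil$ and $a=s-1$. Then $2b-1\le r$ and $D=(s+1)\lceil r/2\rceil-2\ge rs/2\ge d$, so Theorem \ref{counter} and Remark 1 apply.
\end{proof}

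\section{A Helly-type theorem}

We first find a transversal flat inside any large array of points. A sampling argument turns it into a flat that meets a fixed fraction of a family, and a fixed point argument then covers the whole family.

\begin{definition}
An \textbf{array} is a matrix $(p_{ij})$ of points of $\R^d$. It is \textbf{in general position} if any $d+1$ entries are affinely independent. A \textbf{subarray} is obtained by deleting rows and columns. A \textbf{chain} is a sequence of entries along which both the row index and the column index strictly increase.
\end{definition}

We use the product Ramsey theorem \cite{GRS}: \emph{for all $k,n,t$, if $N$ is large enough and the $k\times k$ subarrays of an $N\times N$ array are colored with $t$ colors, then there is an $n\times n$ subarray all of whose $k\times k$ subarrays have the same color.} Chains of length $k$ are the diagonals of $k\times k$ subarrays, so this also applies to colorings of chains.

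For points $q_0,\dots,q_d\in\R^d$, write $\det(q_0,\dots,q_d)$ for the determinant of the vectors $(q_i,1)$. Its sign is the orientation of the points. The next lemma turns equal orientations into coordinates whose ratios grow geometrically. For a single sequence, coordinates of this kind are known from the work of P\'or \cite{Por}. We need them to be explicit and to serve all chains at once.

\begin{lemma}\label{coords}
For every $n\ge3$, every sufficiently large square array in general position has an $(n+2d)\times(n+2d)$ subarray with the following property. Let its diagonal begin with $f_1,\dots,f_d$ and end with $l_d,\dots,l_1$. For one choice of sign, common to all $u$, the affine functions
$$x_u(q)=\pm\det(f_1,\dots,f_u,q,l_{d-u},\dots,l_1),\qquad 0\le u\le d,$$
are positive on the central $n\times n$ subarray, and every chain $q,q'$ in this central subarray satisfies
\begin{equation}\label{double}
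\frac{x_v(q')}{x_u(q')}\ge2\,\frac{x_v(q)}{x_u(q)}\qquad\text{for }0\le u<v\le d.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a large subarray in which all chains of length $d+1$ have the same orientation. Replacing $\det$ by $-\det$ if necessary, we take this orientation to be positive.

Let $1\le u\le d$. In a chain of length $d+3$, let $z_1,\dots,z_4$ be the entries in places $u,\dots,u+3$. For $k<m$, let $[km]>0$ be the determinant of the chain formed by $z_k$, $z_m$ and the $d-1$ entries outside these four places. Consider the cross ratio
$$\kappa_u=\frac{[13][24]}{[12][34]}.$$
Color each chain of length $d+3$ by the set of $u$ for which $\kappa_u\ge2$, and pass to a monochromatic $(n+2d)\times(n+2d)$ subarray.

We claim that every $u$ belongs to the common color. Take a chain of length $d+4$, let $z_1,\dots,z_5$ be its entries in places $u,\dots,u+4$, and define $[km]$ using the other $d-1$ entries. Put $t_k=[1k]/[k5]$ for $k=2,3,4$. The three-term Grassmann-Pl\"ucker relation gives
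$$t_m-t_k=\frac{[15][km]}{[k5][m5]}\qquad(2\le k<m\le4).$$
Hence $0<t_2<t_3<t_4$. The chains obtained by deleting $z_5$ and by deleting $z_1$ have cross ratios
$$\frac{t_3}{t_2}\cdot\frac{t_4-t_2}{t_4-t_3}\qquad\text{and}\qquad\frac{t_4-t_2}{t_3-t_2},$$
respectively. One of these is at least $2$, which proves the claim.

For a central entry $q$, the number $x_u(q)$ is the determinant of a chain, so it is positive. For the chain $f_1,\dots,f_u,q,q',l_{d-u+1},\dots,l_1$ we have
$$\frac{x_u(q')\,x_{u-1}(q)}{x_u(q)\,x_{u-1}(q')}=\kappa_u\ge2.$$
This is \eqref{double} for consecutive indices, and the general case follows by multiplication.
\end{proof}

From now on fix positive integers $r,s$ with $rs\le d$. It will matter that the flat we find is determined by entries that share no row or column with the simplex it meets.

\begin{definition}
A \textbf{row scheme} for $N\times N$ arrays consists of a row $i$, columns $j_0<\dots<j_r$, indices $0\le u_0<\dots<u_r\le d$, and a list of $2d+r$ positions, none of them in row $i$ or in the columns $j_0,\dots,j_r$. Given an array, call the entries in these positions $f_1,\dots,f_d$, $l_1,\dots,l_d$, $q_1,\dots,q_r$. Define $x_0,\dots,x_d$ by the formula in Lemma \ref{coords}, and let
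$$F=\{q\in\R^d:x_{u_k}(q)=\theta_k\,x_{u_{k-1}}(q)\text{ for }1\le k\le r\},\qquad\theta_k=\frac{x_{u_k}(q_k)}{x_{u_{k-1}}(q_k)}.$$
The scheme \textbf{succeeds} if the $\theta_k$ are defined and $F$ is a flat of codimension $r$ that meets $\conv\{p_{ij_0},\dots,p_{ij_r}\}$. A \textbf{column scheme} is defined in the same way, with rows and columns exchanged and with $s$ in place of $r$.
\end{definition}

The common sign of the $x_u$ does not affect $F$. In the next proof the points $q_k$ are interleaved with the vertices of the simplex, as in the construction of weak nets for the moment curve in \cite{AKNSS}.

\begin{lemma}\label{scheme}
There is an $N=N(d)$ such that on every $N\times N$ array in general position, some row scheme or some column scheme succeeds.
\end{lemma}

\begin{proof}
Apply Lemma \ref{coords} with $n$ large, and work in the central subarray. For rows $i<i'$ and columns $j<j'$ consider the sequence
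$$\frac{x_u(p_{ij'})}{x_u(p_{i'j})},\qquad u=0,\dots,d.$$
It has more than $rs$ terms. By the monotone subsequence theorem of Erd\H{o}s and Szekeres \cite{ES}, it has a nondecreasing subsequence of length $r+1$ or a nonincreasing subsequence of length $s+1$. Color the $2\times2$ subarray by the direction and the index set of one such subsequence, and pass to a monochromatic $(14d+1)\times(14d+1)$ subarray.

Transposing the array preserves chains and inverts the terms of the sequence. So it is enough to find a row scheme when the color is a nondecreasing subsequence with indices $u_0<\dots<u_r$. Put $\rho_k=x_{u_k}/x_{u_{k-1}}$ for $1\le k\le r$. By \eqref{double} and by the choice of color, whenever $i<i'$ and $j<j'$,
\begin{equation}\label{zigzag}
\rho_k(p_{i'j'})\ge2\rho_k(p_{ij})\qquad\text{and}\qquad\rho_k(p_{ij'})\ge\rho_k(p_{i'j}).
\end{equation}

Fix two rows $i<i'$ and number the columns from $0$. Let $z_j=p_{ij}$ for even $j$ and $z_j=p_{i'j}$ for odd $j$. By \eqref{zigzag}, the sequence $\rho_k(z_j)$ is nondecreasing and at least doubles in any two steps. In particular $\rho_k(z_{j+7})\ge8\rho_k(z_j)$. Set
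$$w_m=z_{14m}\quad(0\le m\le r),\qquad q_k=z_{14k-7}\quad(1\le k\le r).$$
The $w_m$ lie in row $i$, and they share no row or column with the $q_k$ or with the points $f_u,l_u$ of Lemma \ref{coords}. So these data form a row scheme, with $\theta_k=\rho_k(q_k)$. We have
$$\rho_k(w_m)\ge8\theta_k\quad\text{if }k\le m,\qquad\rho_k(w_m)\le\theta_k/8\quad\text{if }k>m.$$

Let $y_k=x_{u_k}/(\theta_1\cdots\theta_k)$ for $0\le k\le r$, so that $F=\{y_0=\dots=y_r\}$. Since $y_k/y_{k-1}=\rho_k/\theta_k$, the matrix $T$ with entries $T_{km}=y_k(w_m)/y_m(w_m)$ satisfies
$$T_{kk}=1,\qquad0<T_{km}\le8^{-|k-m|}.$$
Thus $T=I+E$, where $E$ is nonnegative and has row sums at most $2/7$. It follows that $T$ is invertible, and that each entry of $\alpha=T^{-1}\mathbf1=\sum_{t\ge0}(-E)^t\mathbf1$ is within $2/5$ of $1$. Take the convex combination of the $w_m$ with weights proportional to the positive numbers $\alpha_m/y_m(w_m)$. All the $y_k$ agree at this point, so it lies in $F$.

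Finally, the $y_k$ are linearly independent because $T$ is invertible. The nonempty flat $F$ is therefore given by $r$ independent affine equations, and it has codimension $r$.
\end{proof}

Now let $\A$ and $\B$ be cross-intersecting, and fix a point $p(A,B)\in A\cap B$ for every $A\in\A$ and $B\in\B$. Let $\mu$ and $\nu$ denote probability distributions on $\A$ and $\B$.

\begin{definition}
The \textbf{depth} of a flat $F\ne\R^d$ in $A\in\A$ is
$$\depth_\nu(F,A)=\min_{H}\ \nu\{B:p(A,B)\in H\},$$
where $H$ ranges over the closed halfspaces containing $F$. For $B\in\B$ we define $\depth_\mu(F,B)$ symmetrically.
\end{definition}

Put
$$\Phi(\mu,\nu)=\max_{\operatorname{codim}F=r}\ \sum_{A}\mu(A)\depth_\nu(F,A),$$
$$\Psi(\mu,\nu)=\max_{\operatorname{codim}F=s}\ \sum_{B}\nu(B)\depth_\mu(F,B).$$
As a function of $\nu$, each depth is the minimum of $\nu(S)$ over some collection of subsets $S\subset\B$, and there are only finitely many such collections. So the maximum defining $\Phi$ can be taken over a fixed finite set of flats. In particular, $\Phi$ is continuous, and it is convex in $\mu$. Likewise $\Psi$ is continuous, and it is convex in $\nu$.

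\begin{lemma}\label{deep}
There is a $\delta=\delta(d)>0$ such that $\max\{\Phi(\mu,\nu),\Psi(\mu,\nu)\}\ge2\delta$ for all $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma \ref{scheme}, and let $R=R(d)$ bound the total number of schemes. Sample $A_1,\dots,A_N$ from $\mu$ and $B_1,\dots,B_N$ from $\nu$, all independently. Let $p_{ij}=p(A_i,B_j)+e_{ij}$, where the $e_{ij}$ are further independent vectors, uniform in the ball of radius $\eta>0$. This array is almost surely in general position. Hence some fixed scheme succeeds with probability at least $1/R$. By symmetry we may assume that it is a row scheme for a sequence of values of $\eta$ tending to $0$.

The entries that define the flat of this scheme are independent of $A_i$, of $B_{j_0},\dots,B_{j_r}$, and of $e_{ij_0},\dots,e_{ij_r}$. Conditioning on these entries, we obtain a fixed flat of codimension $r$ that, with probability at least $1/R$, comes within distance $\eta$ of
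$$\Delta=\conv\{p(A_i,B_{j_0}),\dots,p(A_i,B_{j_r})\}.$$
The random set $\Delta$ takes finitely many values, and its distribution depends neither on $\eta$ nor on the scheme. Letting $\eta\to0$ and using compactness, we find a flat $F$ of codimension $r$ that meets $\Delta$ with probability at least $1/R$.

If $F$ meets $\Delta$, then every halfspace containing $F$ contains one of the $r+1$ points spanning $\Delta$. So, conditionally on $A_i=A$, the probability that $F$ meets $\Delta$ is at most $(r+1)\depth_\nu(F,A)$. Averaging over $A$ gives $\Phi(\mu,\nu)\ge1/((d+1)R)$.
\end{proof}

The usual way to pass from a fraction to the whole family is due to Alon and Kleitman \cite{AK}, and it combines linear programming duality with weak $\varepsilon$-nets. Cheong, Goaoc and Holmsen \cite{CGH} showed that such nets do not exist for lines. We avoid them by choosing $\mu$ and $\nu$ in equilibrium. This allows us to replace each set by a polytope with boundedly many vertices.

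We need the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}: \emph{given a finitely supported probability measure and a system of ranges of VC-dimension at most $t$, there is a subset of the support, of size bounded in terms of $t$ and $\delta$, that meets every range of measure at least $\delta$.} The fibers of a fixed semialgebraic set form a system of finite VC-dimension \cite[Chapter 10]{Mat}.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{If $rs\le d$ and $\A,\B$ are cross-intersecting families in $\R^d$, then $\A$ is crossed by $h(d)$ flats of codimension $r$, or $\B$ is crossed by $h(d)$ flats of codimension $s$.}

\begin{proof}
Assign to $(\mu,\nu)$ the set of pairs $(\mu',\nu')$ such that $\mu'$ minimizes $\Phi(\cdot,\nu)$ and $\nu'$ minimizes $\Psi(\mu,\cdot)$. This correspondence on a product of two simplices has nonempty convex values and a closed graph. By Kakutani's theorem \cite{Ka} it has a fixed point $(\mu^*,\nu^*)$. By Lemma \ref{deep} and symmetry we may assume $\Phi(\mu^*,\nu^*)\ge2\delta$. Since $\mu^*$ is a minimizer,
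$$\Phi(\mu,\nu^*)\ge2\delta\qquad\text{for every }\mu.$$
The minimax theorem now gives a finitely supported probability distribution $\pi$ on flats of codimension $r$ such that, for every $A\in\A$, the $\pi$-average of $\depth_{\nu^*}(F,A)$ is at least $2\delta$. Depths are at most $1$, so
\begin{equation}\label{frac}
\pi\{F:\depth_{\nu^*}(F,A)\ge\delta\}\ge\delta\qquad\text{for every }A\in\A.
\end{equation}

Fix $A$, and consider the distribution of the point $p(A,B)$ when $B$ is drawn from $\nu^*$. The $\varepsilon$-net theorem gives at most $m=m(d)$ points of $A$ that meet every closed halfspace of measure at least $\delta$. Let $Q_A\subset A$ be their convex hull. A flat that misses $Q_A$ lies in a closed halfspace that misses $Q_A$, so its depth in $A$ is less than $\delta$. By \eqref{frac}, the flats that meet $Q_A$ have $\pi$-measure at least $\delta$.

The condition that a flat meets the convex hull of $m$ points is semialgebraic in these points and the equations of the flat. Hence the ranges $\{F:F\cap Q_A\ne\emptyset\}$, for $A\in\A$, have VC-dimension bounded in terms of $d$. A second application of the $\varepsilon$-net theorem, now to $\pi$, gives $h(d)$ flats of codimension $r$ such that each $Q_A$ meets one of them. These flats cross $\A$.
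\end{proof}

\section{Pairwise intersecting families}

\subsection{On the best codimension}
A single pairwise intersecting family is more constrained than a cross-intersecting pair, so Theorem \ref{counter} does not by itself bound $c(d)$. We modify the construction so that each set plays both roles.

\begin{theorem}\label{single}
Let $a\ge1$ and $b\ge2$ be integers and let $D=ab+2b-2$. For every $N$ there are pairwise intersecting polytopes $K_1,\dots,K_N$ in $\R^D$ such that no flat of codimension $a+2b-1$ meets more than $(4b-1)D^2$ of them.
\end{theorem}

\begin{proof}
We use the notation of Section 2. For $i\ne j$ let
$$p_{ij}=p_{ji}=\big(\gamma_i+\gamma_j,\ g_iH_j+g_jH_i+\varepsilon(o_i+o_j)\big),$$
and let $K_i=\conv\{p_{ij}:j\ne i\}$. These sets intersect pairwise. Every point of $K_i$ has the form
\begin{equation}\label{point2}
\Big(\gamma_i+\gamma(\lambda^i),\ g_iH(\lambda^i)+w_i\tau_i^T+\varepsilon o_i+\varepsilon\sum_j\lambda^i_jo_j\Big),
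\end{equation}
where $\lambda^i$ is a probability vector with $\lambda^i_i=0$ and $w_i\in\R^a$.

For $\varepsilon>0$, let $Z_\varepsilon$ be the set of pairs $(g,o)$ with the following property. There are a flat $F$ of codimension $a+2b-1$, a set $I$ of $M=D^2+1$ indices, arbitrary vectors $w_i\in\R^a$, and sparse vectors $\lambda^i$ \emph{that vanish on $I$}, such that the point $x_i$ given by \eqref{point2} lies in $F$ for every $i\in I$.

Fix $I$ and the supports of the $\lambda^i$. The first component of $x_i$ determines $\lambda^i$. Its second component then determines $o_i$ in terms of $g_i$, $w_i$ and the $o_j$ with $j\notin I$. Since $\dim F=ab-a-1$, each pair $(x_i,w_i)$ ranges over a set of dimension at most $ab-1$. The count \eqref{count} therefore applies again and shows that $Z_\varepsilon$ has empty interior. Let $\beta$ be given by Lemma \ref{margin}, independently of $\varepsilon$. Fix $\varepsilon>0$ with $L\varepsilon\sqrt N\le\beta$, and then take $(g,o)$ in the unit ball at distance greater than $\beta$ from every point of $Z_\varepsilon$.

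Suppose that a flat $F$ of codimension $a+2b-1$ meets $K_i$ for all $i\in S$, where $|S|>(4b-1)D^2$. By Lemma \ref{absorb}, a point of $F\cap K_i$ can be written as in \eqref{point2} with $\lambda^i$ sparse, with $\lambda^i_i=0$, and with $g_i+\xi_i$ in place of $g_i$, where $\|\xi_i\|\le L\varepsilon$.

Join $i,j\in S$ by an edge if $\lambda^i_j>0$ or $\lambda^j_i>0$. Any $t$ vertices of this graph span at most $(2b-1)t$ edges. So every subgraph has a vertex of degree at most $4b-2$, and the graph is $(4b-1)$-colorable. It thus has an independent set $I$ of size $M$, and the vectors $\lambda^i$ with $i\in I$ vanish on $I$. Setting $\xi_i=0$ for $i\notin I$, we get $(g+\xi,o)\in Z_\varepsilon$ with $\|\xi\|\le\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairwise}]
The lower bound is Theorem \ref{main} with $\A=\B$ and $r=s=\lfloor\sqrt d\rfloor$. If $d\le8$, then $c(d)\le d\le\sqrt{8d}$. If $d>8$, take
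$$a=\big\lceil\sqrt{2d+4}\,\big\rceil-2,\qquad b=\big\lceil\sqrt{(d+2)/2}\,\big\rceil.$$
Then $D=(a+2)b-2\ge d$. Projecting the families of Theorem \ref{single} to $\R^d$ as in Remark 1, we obtain
\[c(d)\le a+2b-2<\sqrt{8d+16}-1\le\sqrt{8d}.\qedhere\]
\end{proof}

\noindent\emph{Remark 2:} Generic planes in $\R^4$ intersect pairwise, and a line meets only boundedly many of them. Hence $c(4)=2$. So in $\R^4$ the prediction of Conjecture \ref{conj} for a single family is correct, although the conjecture itself fails.

\subsection{Open problems}
Our theorems give nothing new for $d=3$. In higher dimensions they determine orders of magnitude but not the constants.

\begin{problem}
For large $d$, for which $r,s$ with $d<rs<2d$ does the conclusion of Theorem \ref{main} hold?
\end{problem}

The factor of two in Corollary \ref{sharp} arises because the $b\times b$ matrices $H(\lambda)$ depend on $2b-2$ parameters.

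\begin{problem}
Does $c(d)/\sqrt d$ converge, and if so, to what limit?
\end{problem}

Our constructions use only intersections of pairs. When every $k$ sets have a common point, with $k\le d$, Conjecture \ref{conj} would have given flats of dimension $\lfloor d/k\rfloor$.

\begin{problem}
Fix $k\ge3$. Is there an $\alpha>0$ such that every family in $\R^d$ in which any $k$ members intersect is crossed by boundedly many flats of codimension at least $\alpha d$?
\end{problem}

\end{document}
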